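\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{\indent \bf Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\uv}{{\bf u}}
\newcommand{\gv}{{\bf g}}
\newcommand{\ev}{{\bf e}}
\newcommand{\ov}{{\bf o}}
\newcommand{\qv}{{\bf q}}
\newcommand{\rv}{{\bf r}}
\newcommand{\sv}{{\bf s}}
\newcommand{\mv}{{\bf m}}
\newcommand{\nuv}{{\bm \nu}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\Gc}{{\cal G}}
\newcommand{\Uc}{{\cal U}}
\newcommand{\CN}{{\cal CN}}
\newcommand{\hb}{\bar{h}}
\newcommand{\Ib}{\bar{I}}
\newcommand{\et}{\widetilde{\ev}}
\newcommand{\xh}{\widehat{\xv}}
\newcommand{\eop}{\hfill $\square$}

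\begin{document}

\title{Interference Alignment with Local Channel State Information:
A Logarithmic Bound on the Multiplexing Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fading interference network in which each transmitter knows its
own outgoing links perfectly and has no accurate knowledge of the other links.
With global channel knowledge, interference alignment gives a multiplexing gain
that grows linearly with the number of users. We show that local knowledge
cannot sustain this growth, or any polynomial growth. With $K$ receivers of $N$
antennas, any number of transmitters of $M$ antennas, and regular (e.g., i.i.d.)
Rayleigh fading, no coding scheme has multiplexing gain above
$\sum_{s=1}^K \min\{N,(M+N)/s\}$. For the single-antenna $K$-user interference
channel this is about $2\ln K$, in place of $K/2$. The bound still holds if
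$o(\log {\rm SNR})$ bits per channel use about the remaining links are shared.
Next, we let each transmitter learn $L$ links of other users, and show that the
best single-antenna multiplexing gain is $\sqrt{L}$ to within a factor
$O(\log K)$. Finally, for arbitrary fading statistics, including block fading and
band-limited Doppler processes, we bound the multiplexing gain of the
interference channel by $O(\sqrt{K})$, which is the right order for that class.
The main tool is an entropy bound, similar to the rate gap bound for imperfect
channel estimates, used here to prove a converse.
\end{abstract}

\section{Introduction} \label{intro.sect}

When several transmitters share a band by orthogonal access, the sum rate grows
like $\log P$ with the signal-to-noise ratio (SNR) $P$, however many users there
are. Interference alignment does much better. With single antennas, the $K$-user
interference channel has multiplexing gain (or ``degrees of freedom'') $K/2$
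\cite{CJ08}. The X network, in which each of $J$ transmitters has a message for
each of $K$ receivers, has multiplexing gain $JK/(J+K-1)$ \cite{CJ09}. Ergodic
alignment \cite{NGJV12} and real alignment \cite{MGMK14} obtain the same linear
growth by other means.

All of these schemes use {\em global} channel state information at the
transmitters (CSIT): the signal of one user depends on the links between other
users. This is widely seen as a main obstacle to interference alignment
\cite{Jafar11,EPH13}. Quantized or analog feedback preserves the multiplexing
gain if its accuracy grows with the SNR \cite{BT09,EH12}, but the feedback must
still reach all transmitters. What a transmitter can obtain cheaply is {\em local}
CSIT. In a time-division duplex system it measures its outgoing links from reverse
pilots, and its own receiver can report the incoming links.

It is therefore natural to ask whether global CSIT is necessary, or is only a
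feature of the known schemes. Some alignment does survive with local CSIT,
because a transmitter can invert one of its outgoing links. This gives
multiplexing gain $2J/(J+1)$ with two receivers \cite{CJ09,LTH15}, and more than
$1$ in the three-user interference channel \cite{LTH15}. These gains are bounded
by a constant. On the converse side, Davoodi and Jafar \cite{DJ16} proved that the
multiplexing gain collapses to $1$ under finite precision CSIT, as conjectured for
the broadcast channel in \cite{LSW05}. Their hypothesis concerns the pooled
knowledge of all transmitters. Under local CSIT every link is known exactly to
some transmitter, so the pooled knowledge is perfect and their bound does not
apply. Local knowledge has also been studied under a worst-case criterion over the
unknown gains \cite{AAS11}, and for the feasibility of spatial beamforming
\cite{dKG14}. Neither approach bounds the ergodic rates of general codes. To our
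knowledge, the best upper bound for local CSIT has been the one for global CSIT.
For the interference channel, this leaves everything between a constant and $K/2$
open.

\subsection{Contributions of this work}

This paper shows that the linear growth is lost with local CSIT. The results hold
for arbitrary codes, linear or not, with non-causal CSIT and with global channel
knowledge at the receivers.

\begin{itemize}
\item For regular Rayleigh fading, the multiplexing gain of the X network with
$M$ antennas per transmitter and $N$ per receiver is at most $(M+N)(1+\ln K)$,
for any number of transmitters (Theorem \ref{local.thm}). The whole network is
thus within a logarithmic factor of what a single transmitter or a single
receiver can support.

\item The same bound holds when the transmitters share any information about the
other links whose rate is $o(\log P)$. Hence the accuracy of {\em non-local} CSIT
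must grow with the SNR, even if local CSIT is perfect.

\item In the interference channel, knowing also the incoming links and all direct
links changes the bound by a constant factor only. Knowing $L$ further links
raises it by a factor $O(\sqrt{L})$, and this is tight to within $O(\log K)$ for
single antennas (Theorem \ref{nonlocal.thm}).

\item For arbitrary fading statistics, the interference channel with local CSIT
has multiplexing gain $O(\sqrt{K})$, and some fading laws attain this order
(Theorem \ref{general.thm}).
\end{itemize}

We do not determine the exact multiplexing gain. For Rayleigh fading it lies
between a constant and $O(\log K)$, and we do not know whether the logarithm is
needed.

One step of the method resembles the rate gap analysis of Caire, Jindal, Kobayashi and
Ravindran \cite{CJKR10}. They bound the rate lost to imperfect channel estimates
in the multiuser MIMO downlink by the logarithm of the ratio of error-plus-noise
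power to noise power. An error at the noise level therefore costs a bounded number
of bits, however complicated its dependence on the other variables. In
\cite{CJKR10} this is an achievability tool for a single base station. We use a similar gap bound in
the opposite direction. A group of receivers estimates the signal of one
transmitter, and we raise the noise, symbol by symbol, to the level of the
estimation error. The gap bound then lets the estimate stand in for the signal.
The noise levels take only $O(\log\log P)$ bits per symbol to describe, so we may
optimize them freely. The optimal value is a potential that every transmitter has
to increase in order to deliver information.

Three known ideas enter the proof. The step that exploits an unknown link is
an entropy form of the aligned images argument \cite{DJ16} (see also
\cite{LSW05}). The reduction to a Gaussian test input is in the spirit of
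\cite{ZE04}. We also use the submodularity of the entropy of independent sums
\cite{Madiman08}.

Section \ref{model.sect} gives the model, and Section \ref{bounds.sect} develops
the general mutual information bounds. Section \ref{local.sect} applies them to
local CSIT. Sections \ref{nonlocal.sect} and \ref{general.sect} treat non-local
CSIT and general fading statistics. Section \ref{conclusions.sect} concludes, and
the longer proofs are in the appendices.

\section{System Model} \label{model.sect}

There are $J$ transmitters with $M$ antennas each and $K$ receivers with $N$
antennas each. Receiver $k$ observes
\begin{equation} \label{model}
\yv_k(t) = \sum_{j=1}^J \Hm_{kj}(t)\, \xv_j(t) + \zv_k(t), \qquad t = 1,\ldots,n,
\end{equation}
where the noise vectors $\zv_k(t) \sim \CN({\bf 0},\Id)$ are independent. A symbol
without time index denotes the whole sequence, and products of sequences are taken
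at each time. We call $\Hm_{kj}$ the {\em link} $(k,j)$. The inputs satisfy
$\EE\|\xv_j\|^2 \leq nP$.

Except in Section \ref{general.sect}, the entries of all links are independent
copies of a stationary circularly symmetric Gaussian process with unit variance.
The process is {\em regular}, i.e., its one-step prediction error $\epsilon$ is
positive. Fading that is i.i.d. in time has $\epsilon = 1$. Each entry then has
differential entropy at least $n \log (\pi e \epsilon)$.

In the {\em X network}, transmitter $j$ has an independent uniform message
$W_{kj}$ of rate $R_{kj}$ for each receiver $k$. The {\em interference channel} is
the special case with $J = K$ and only the messages $W_{jj}$, of rates $R_j$. The
sum capacity $C_\Sigma(P)$ is defined in the usual way, with vanishing average
error probability. The multiplexing gain is
$d = \limsup_{P \to \infty} C_\Sigma(P)/\log P$.

\subsection{Channel state information} \label{csi.sect}

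The input $\xv_j$ is a function, possibly randomized, of the messages of
transmitter $j$, of a fixed set of links that this transmitter {\em knows}, and of
a common side information $V$. Known links are known exactly and for the whole
block. Under {\em local CSIT}, transmitter $j$ knows the links
$(1,j),\ldots,(K,j)$ and no others.

The side information is arbitrary, subject to
\begin{equation} \label{sideinfo}
I\big(V; \{\Hm_{kj}\}_{k,j}\big) \leq n \beta(P), \qquad \beta(P) = o(\log P).
\end{equation}
This covers common randomness, digital feedback of $o(\log P)$ bits per channel
use, and estimates of all links in independent Gaussian noise of variance
$P^{-o(1)}$. The {\em state} $\Hc$ consists of all links and $V$. It is independent
of the messages and the noise, and all receivers know it. Given $\Hc$, the messages
and inputs of different transmitters are independent.

\subsection{Notation}

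Logarithms are natural and $P \geq 16$. We write $\hb(\cdot)$ and
$\Ib(\cdot\,;\cdot)$ for differential entropy and mutual information conditioned on
$\Hc$. The symbols $\gv, \gv', \gv''$ always denote fresh sequences of i.i.d.
$\CN({\bf 0},\Id)$ vectors of the appropriate dimension, independent of everything
else. We fix a constant $\kappa > M+N$ and write
\begin{equation}
A \lesssim B \quad \mbox{if} \quad A \leq B + C\, n\, \big(\beta(P) + \log\log P\big),
\end{equation}
where $C$ depends only on $J,K,M,N,\kappa$ and the fading law. In particular, $C$
does not depend on $n$, $P$ or the code. For large $n$, the remainder in Fano's
inequality is absorbed by $\lesssim$.

\section{Mutual Information Bounds} \label{bounds.sect}

\subsection{Noise profiles and the gap bound}

Let $\Gc = \{1,2,4,\ldots\} \cap [1,\sqrt{P}]$. A {\em profile} is a random
sequence $c = (c(1),\ldots,c(n))$ with values in $\Gc$. It may depend in any way on
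the other random variables, except the fresh Gaussian sequences. Its {\em volume} is
\begin{equation}
v(c) = \EE \sum_{t=1}^n \log c(t)^2 \; \in \; [0, n \log P].
\end{equation}
The pointwise maximum and minimum of two profiles are written $a \vee b$ and
$a \wedge b$. A profile has entropy
\begin{equation} \label{cheap}
H(c) \leq n \log |\Gc| \lesssim 0 .
\end{equation}
Hence, adding a profile to the conditioning of an entropy or a mutual information
changes it by an amount that $\lesssim$ ignores.

For a sequence $\ev$ of vectors in $\CC^D$, let
$\rho(\ev,c) = \frac{1}{nD} \EE \sum_t \|\ev(t)\|^2/c(t)^2$. The Gaussian maximum
entropy bound, applied to $\ev/c$, gives
\begin{equation} \label{maxent}
h(\ev \,|\, c) \leq D\, v(c) + nD \log \big(\pi e\, \rho(\ev,c)\big).
\end{equation}
The next lemma resembles the rate gap bound \cite[Theorem 2]{CJKR10}.

\begin{lemma} \label{gap.lemma}
Let $\rv$ and $\ev$ be sequences of vectors in $\CC^D$, $c$ a profile and $Q$ a
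random variable, with any joint law. Whenever the entropies are finite,
\begin{equation}
\big| h(\rv + \ev + c\gv \,|\, c, Q) - h(\rv + c\gv \,|\, c, Q) \big|
\leq nD \log \big(2 + \rho(\ev,c)\big).
\end{equation}
\end{lemma}

{\bf Proof:} Let $\sv = \rv + \ev + c\gv$ and $\sv' = \rv + c\gv'$. The difference
of the two entropies equals $h(\sv|\sv',c,Q) - h(\sv'|\sv,c,Q)$. Each of these
terms is at least $h(c\gv|c) = Dv(c) + nD\log (\pi e)$. By (\ref{maxent}), each is
at most $h(\sv - \sv'|c) \leq Dv(c) + nD \log(\pi e (2 + \rho(\ev,c)))$. \eop

\subsection{Virtual receivers}

For a set $T$ of transmitters, let $\nuv_k^T$ have the same conditional law given
$\Hc$ as the interference plus noise
\[ \zv_k + \sum_{l \in T} \Hm_{kl}\, \xv_l . \]
Given $\Hc$, we take $\nuv_1^T,\ldots,\nuv_K^T$ independent of each other and of
the actual messages and inputs. In other words, each is generated with its own copy
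of the transmitters in $T$. For a transmitter $j \notin T$, {\em virtual receiver}
$k$ observes
\begin{equation}
\ov_k = \Hm_{kj}\, \xv_j + \nuv_k^T .
\end{equation}
We omit $T$ when it is clear, and write $\ov_S = (\ov_k)_{k \in S}$. Given $\Hc$
and $\xv_j$, the observations $\ov_k$ are independent. Moreover,
\begin{equation} \label{range}
nN \log (\pi e) \leq \hb(\nuv_k^T) \lesssim nN \log P .
\end{equation}
The upper bound follows from the maximum entropy bound given $\Hc$, the
Cauchy--Schwarz inequality, $\log(1+xy) \leq \log(1+x) + \log(1+y)$, and Jensen's
inequality.

For $\rv = \nuv_k^T$ or $\rv = \ov_k$, and a profile $c$, define
\begin{equation}
\phi(\rv; c) = \hb(\rv + c\gv \,|\, c) - \hb(\rv).
\end{equation}
This measures the room that $\rv$ leaves for an additional signal of amplitude $c$.

\begin{lemma} \label{phi.lemma}
For all profiles $a,b,c,c'$:
\begin{enumerate}
\item[(i)] $0 \lesssim \phi(\rv;c)$, and $\phi(\nuv_k^T; 1) \lesssim 0$ for the
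constant profile $1$.
\item[(ii)] If $c \leq c'$, then
$0 \lesssim \phi(\rv;c') - \phi(\rv;c) \lesssim N\,(v(c') - v(c))$.
\item[(iii)] $\phi(\rv; a \vee b) - \phi(\rv;a) \lesssim \phi(\rv;b) - \phi(\rv; a \wedge b)$.
\end{enumerate}
\end{lemma}

{\bf Proof:} See Appendix \ref{proof_phi}. \eop

\subsection{A potential function}

For a set $S$ of receivers and a set $T$ of transmitters, define
\begin{equation} \label{potential}
\Phi(S,T) = \sup_a \Big[ \kappa\, v(a) - \sum_{k \in S} \phi(\nuv_k^T; a) \Big],
\end{equation}
where the supremum is over all profiles jointly distributed with $(\Hc,\nuv_S^T)$.
For each pair $(S,T)$ we fix a profile $a(S,T)$ that attains the supremum to within
$1$. By Lemma \ref{phi.lemma}(i),
\begin{equation} \label{potential-range}
0 \lesssim \Phi(S,T) \lesssim \kappa\, n \log P, \qquad
\sum_{k \in S} \phi\big(\nuv_k^T; a(S,T)\big) \lesssim \kappa\, n \log P .
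\end{equation}
The following inequality is the core of the paper.

\begin{thm} \label{key.thm}
Let $j \notin T$ and $i \in S$. Suppose that no transmitter in $T$ knows any of the
links $(k,j)$ with $k \in S \setminus \{i\}$. Let $a = a(S,T)$, and take $\xv_j$
independent of $(a,\nuv_S)$ given $\Hc$. Then
\begin{equation} \label{key}
\Ib\big(\xv_j ; \ov_i \,\big|\, \ov_{S \setminus \{i\}}\big)
\lesssim \phi(\nuv_i; a) - \phi(\ov_i; a).
\end{equation}
\end{thm}

{\bf Proof:} See Appendix \ref{proof_key}. \eop

Theorem \ref{key.thm} can be read as follows. Above the levels $a$, the receivers
in $S \setminus \{i\}$ together have more room than a signal needs. The interferers
do not know the links from transmitter $j$, so they cannot make these receivers
blind to the same part of $\xv_j$. The receivers can therefore estimate {\em any}
input $\xv_j$ down to the levels $a$, even an input adapted to those links. Whatever
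receiver $i$ adds must come from below $a$, and there $\xv_j$ uses up the room at
receiver $i$.

\begin{cor} \label{sum.cor}
Let $\Ac$ be a set of $m$ receivers and let $j_1,\ldots,j_r$ be distinct
transmitters. Put $T_\ell = \{j_1,\ldots,j_{\ell-1}\}$, and let $\ov_k^{(\ell)}$ be
the virtual observations for $j = j_\ell$ and $T = T_\ell$. Suppose that, for each
$\ell$, no transmitter in $T_\ell$ knows a link $(k,j_\ell)$ with $k \in \Ac$. Then
\begin{equation}
\sum_{\ell=1}^r \Ib\big(\xv_{j_\ell}; \ov_\Ac^{(\ell)}\big)
\lesssim n \log P \; \sum_{s=1}^m \min\Big\{N, \frac{\kappa}{s}\Big\}.
\end{equation}
\end{cor}

{\bf Proof:} For $i \in S \subseteq \Ac$, let
$\gamma_\ell(i,S) = \Ib(\xv_{j_\ell}; \ov_i^{(\ell)} | \ov^{(\ell)}_{S \setminus \{i\}})$.
Fix $S$ and $\ell$, and let $a = a(S,T_\ell)$. We can realize $\nuv_i^{T_{\ell+1}}$
as $\nuv_i^{T_\ell} + \Hm_{i j_\ell} \xv^{(i)}$, where the $\xv^{(i)}$ are copies of
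$\xv_{j_\ell}$ that are independent of each other and of $(a,\nuv_S^{T_\ell})$ given
$\Hc$. Then $a$ is admissible in the definition of $\Phi(S,T_{\ell+1})$, and
$\phi(\nuv_i^{T_{\ell+1}};a) = \phi(\ov_i^{(\ell)};a)$. Summing (\ref{key}) over
$i \in S$ gives
\[ \sum_{i \in S} \gamma_\ell(i,S) \lesssim \Phi(S,T_{\ell+1}) - \Phi(S,T_\ell). \]
The right side telescopes in $\ell$. By (\ref{potential-range}),
\begin{equation} \label{tele1}
\frac{1}{|S|} \sum_{i \in S} \sum_{\ell} \gamma_\ell(i,S)
\lesssim \frac{\kappa}{|S|}\, n \log P .
\end{equation}
Since the observations are conditionally independent, we also have
$\gamma_\ell(i,S) \leq \Ib(\xv_{j_\ell};\ov_i^{(\ell)})
= \hb(\nuv_i^{T_{\ell+1}}) - \hb(\nuv_i^{T_\ell})$. By (\ref{range}),
\begin{equation} \label{tele2}
\sum_\ell \gamma_\ell(i,S) \lesssim N n \log P .
\end{equation}
Now expand $\Ib(\xv_{j_\ell};\ov_\Ac^{(\ell)})$ by the chain rule, and average over
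all orderings of $\Ac$. The $s$-th term is the average of $\gamma_\ell(i,S)$ over
all $S \subseteq \Ac$ of size $s$ and all $i \in S$. Sum over $\ell$ and apply
(\ref{tele1}) and (\ref{tele2}). \eop

\section{Multiplexing Gain with Local CSIT} \label{local.sect}

\begin{thm} \label{local.thm}
With local CSIT, regular Rayleigh fading and side information satisfying
(\ref{sideinfo}), the X network with any number $J$ of transmitters has
\begin{equation} \label{main}
d \leq \sum_{s=1}^K \min\Big\{N, \frac{M+N}{s}\Big\} \leq (M+N)(1 + \ln K).
\end{equation}
In particular, the bound holds for the $K$-user interference channel.
\end{thm}

{\bf Proof:} Fix $j$ and let $T = \{1,\ldots,j-1\}$. Given $\Hc$, the message
$W_{kj}$ is independent of $\xv_{j+1},\ldots,\xv_J$. Fano's inequality gives
\[ nR_{kj} \lesssim \Ib(W_{kj};\yv_k \,|\, \xv_{j+1},\ldots,\xv_J)
= \Ib(W_{kj};\ov_k) \leq \Ib(W_{kj}; \ov_1,\ldots,\ov_K). \]
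The messages of transmitter $j$ are independent, so
\[ n \sum_k R_{kj} \lesssim \Ib(W_{1j},\ldots,W_{Kj};\ov_1,\ldots,\ov_K)
\leq \Ib(\xv_j;\ov_1,\ldots,\ov_K). \]
Under local CSIT, Corollary \ref{sum.cor} applies with $\Ac = \{1,\ldots,K\}$ and
$j_\ell = \ell$. Summing over $j$, we obtain
\begin{equation}
C_\Sigma(P) \leq \log P \; \sum_{s=1}^K \min\Big\{N,\frac{\kappa}{s}\Big\}
+ C\big(\beta(P) + \log\log P\big).
\end{equation}
Divide by $\log P$, let $P \to \infty$, and then let $\kappa \downarrow M+N$. \eop

With single antennas, (\ref{main}) reads
\begin{equation} \label{siso}
d \leq 2 \sum_{s=1}^K \frac{1}{s} - 1 .
\end{equation}
For the interference channel this is below $K/2$ for every $K \geq 10$. At
$K = 100$ it gives $d < 9.4$ instead of $50$, and at $K = 1000$ it gives $d < 14$
instead of $500$. For the X network with $J \to \infty$, global CSIT gives $K$, and
(\ref{siso}) is smaller for every $K \geq 3$. For $K = 2$ the bound equals $2$,
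which local CSIT attains as $J \to \infty$ \cite{CJ09,LTH15}.

\begin{remark}
Suppose that $KN \geq M$ and $JM \geq N$. In the X network, one transmitter
achieves multiplexing gain $M$ by zero-forcing on its own links, and one receiver
achieves $N$ by multiple access. Hence
$\max\{M,N\} \leq d \leq 2(1+\ln K) \max\{M,N\}$. In a fully connected cellular
downlink where the base stations share neither data nor channel estimates, all base
stations together exceed the multiplexing gain of one of them by at most a
logarithmic factor. \hfill $\lozenge$
\end{remark}

\begin{remark}
The transmitters are allowed to adapt to their own links in any way. For example,
they may invert a link, or pair time slots in which their outgoing links match. The
proof uses only that the {\em other} transmitters do not know those links. This
enters at one point, inequality (\ref{unknown}), which fails under global CSIT.
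\hfill $\lozenge$
\end{remark}

\section{Effects of Non-Local CSIT} \label{nonlocal.sect}

We now ask how many links a transmitter must learn in order to regain a large
multiplexing gain in the interference channel. Say that the network has
{\em $L$-link CSIT} if each transmitter $l$ knows
\begin{itemize}
\item all links $(k,j)$ with $j = l$, $k = l$ or $k = j$, that is, its outgoing
links, the links into its own receiver, and all direct links; and
\item at most $L$ further links, chosen arbitrarily in advance.
\end{itemize}

\begin{thm} \label{nonlocal.thm}
With $L$-link CSIT, regular Rayleigh fading and side information satisfying
(\ref{sideinfo}), the $K$-user interference channel has
\begin{equation} \label{nonlocal}
d \leq 2 (M+N)(2 + \ln K) \max\{1, 3\sqrt{L}\}.
\end{equation}
\end{thm}

{\bf Proof:} See Appendix \ref{proof_nonlocal}. \eop

A known scheme matches the dependence on $L$. Take $M = N = 1$, i.i.d. Rayleigh
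fading and $1 \leq L \leq K^2$. Activate $\lfloor \sqrt{L} \rfloor$ users and let
each of them know all links within the group. By \cite{NGJV12}, each active user
achieves the rate $\frac{1}{2}\EE \log(1 + 2|h|^2 P)$, where $h \sim \CN(0,1)$. The
multiplexing gain $d^\star(L)$ for the best choice of known links therefore
satisfies
\begin{equation}
\frac{1}{2} \lfloor \sqrt{L} \rfloor \leq d^\star(L) \leq 12\,(2+\ln K) \sqrt{L}.
\end{equation}
Aligning within one fully informed group is thus optimal to within a factor
$O(\log K)$. A multiplexing gain proportional to $K$ requires
$L = \Omega(K^2/\log^2 K)$, out of the $K^2$ links of the network.

\section{Effects of the Fading Statistics} \label{general.sect}

Regular fading excludes two common models, block fading and band-limited Doppler
processes (see \cite{CJKR10} for both). A weaker bound holds for these, and for any
other statistics.

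\begin{thm} \label{general.thm}
Consider the $K$-user interference channel with local CSIT and no side information
$V$. Suppose that the $K^2$ links are independent and have a common law, which is
arbitrary except that $\sup_t \EE\|\Hm_{kj}(t)\|^2 < \infty$. Then
\begin{equation}
d \leq (M + 2N) \sqrt{K}.
\end{equation}
\end{thm}

{\bf Proof:} See Appendix \ref{proof_general}. \eop

The multiplexing gain per user therefore vanishes as $K \to \infty$ in all of these
models.

\begin{remark}
The order $\sqrt{K}$ cannot be improved within this class. Let $M = N = 1$, and let
the channel coefficients be i.i.d., equal to $1$ with probability $p = K^{-1/2}$ and
to $0$ otherwise. Let each transmitter be active exactly when its direct
coefficient is $1$. A given receiver then hears its own transmitter, and no other,
with probability $p(1-p^2)^{K-1} \geq p/e$. Hence $d \geq \sqrt{K}/e$.
\hfill $\lozenge$
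\end{remark}

\section{Conclusions} \label{conclusions.sect}

The linear growth promised by interference alignment cannot be obtained from local
channel knowledge. Under regular Rayleigh fading, perfect and non-causal local CSIT
supports a multiplexing gain that is at most logarithmic in the number of
receivers. To regain linear growth in the interference channel, transmitters must
learn nearly a quadratic number of links of other users, with an accuracy that
increases with the SNR.

Several questions remain. We know of no scheme whose multiplexing gain with local
CSIT is unbounded under Rayleigh fading, so the logarithm in Theorem
\ref{local.thm} may be removable. For block fading and Doppler processes we have
only the bound $O(\sqrt{K})$. Finally, the proofs need the inputs to be independent
given the state. They do not cover transmitters that share messages or receive
output feedback.

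\appendices

\section{Proof of Lemma \ref{phi.lemma}} \label{proof_phi}

By (\ref{cheap}), we may condition every entropy on $\Hc$ and on all the profiles
that appear in the statement. We use one fact. If $\sv$ and $\sv_1$ are
independent, then
\[ h(\sv + \sv_1) - h(\sv) = I(\sv_1; \sv + \sv_1) \]
is non-negative, and by data processing it does not increase when a further
independent term is added to $\sv$.

For (i), non-negativity gives the first claim. Since $\nuv_k^T$ contains an
independent standard Gaussian term,
$\phi(\nuv_k^T;1) \leq I(\gv;\zv_k + \gv) = nN \log 2$.

For (ii), take $\sv = \rv + c\gv$ and $\sv_1 = (c'^2 - c^2)^{1/2} \gv'$. Then
$\sv + \sv_1$ has the conditional law of $\rv + c'\gv$. The increment is
non-negative. It is at most the increment obtained with $\sv = c\gv$, which
averages to $N(v(c') - v(c))$.

For (iii), let $c = a \wedge b$, and take $\sv = \rv + c\gv$,
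$\sv_1 = (b^2 - c^2)^{1/2}\gv'$ and $\sv_2 = (a^2 - c^2)^{1/2}\gv''$. Then
$h(\sv + \sv_2 + \sv_1) - h(\sv + \sv_2) \leq h(\sv + \sv_1) - h(\sv)$. This is the
claim, because $a^2 + b^2 - c^2 = (a \vee b)^2$. \eop

\section{Proof of Theorem \ref{key.thm}} \label{proof_key}

Write $\xv = \xv_j$, $\Hm_k = \Hm_{kj}$, $S' = S \setminus \{i\}$ and
$\phi_k(c) = \phi(\nuv_k;c)$. The set $S'$ may be empty.

\subsection{An estimator and its error profile}

Let $\uv$ be a sequence of i.i.d. $\CN({\bf 0},P\Id_M)$ vectors, independent of all
variables introduced so far. Define
\begin{equation} \label{test}
\ov_0 = \xv - \uv, \qquad \qv_k = \ov_k - \Hm_k \ov_0 = \Hm_k \uv + \nuv_k .
\end{equation}
By the power constraint, $\ov_0$ carries little information:
\begin{equation} \label{weak}
\Ib(\xv,\nuv_S;\ov_0) = \hb(\xv - \uv) - h(\uv) \leq nM \log(1 + 1/M) \leq n .
\end{equation}
Using fresh randomness, draw $\uv'$ from the conditional law of $\uv$ given
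$(\Hc,\qv_{S'})$. Put
\begin{equation}
\xh = \ov_0 + \uv', \qquad \ev = \xv - \xh = \uv - \uv'.
\end{equation}
Thus $\xh$ is a randomized function of $(\Hc,\ov_0,\ov_{S'})$, and its error $\ev$
does not involve $\xv$.

Let $\et(t) = \ev(t)$ if $\|\ev(t)\| \geq 1$, and let $\et(t)$ be a fixed unit
vector otherwise. Let $b(t)$ be the largest element of $\Gc$ that does not exceed
$\|\et(t)\|$. The {\em error profile} $b$ is a function of $\ev$, and
\begin{equation} \label{b-def}
\max\{b(t), \|\ev(t)\|\} \leq \|\et(t)\|
\leq 2\, b(t) \max\big\{1, \|\ev(t)\|/\sqrt{P}\big\}.
\end{equation}
Both $\uv(t)$ and $\uv'(t)$ are $\CN({\bf 0},P\Id)$, so $\|\ev(t)\|/\sqrt{P}$ has a
bounded fourth moment. So do the channel matrices. By (\ref{b-def}) and the
Cauchy--Schwarz inequality, for every $k \in S$,
\begin{equation} \label{moments}
\rho(\ev,b), \;\; \rho(\Hm_k \ev, b), \;\; \rho(\Hm_k \et, b)
\quad \mbox{are bounded by a constant.}
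\end{equation}

\begin{lemma} \label{extremal.lemma}
For every profile $c$,
\begin{equation}
M v(c) - \sum_{k \in S'} \phi_k(c) \;\lesssim\; \hb(\uv \,|\, \qv_{S'})
\;\lesssim\; M v(b) - \sum_{k \in S'} \phi_k(b).
\end{equation}
\end{lemma}

{\bf Proof:} {\em Left inequality.} Let $\sv = \uv + c\gv$. Then
\[ \hb(\uv|\qv_{S'}) \geq \hb(\uv|\qv_{S'},\sv,c)
= \hb(\uv,\qv_{S'},\sv \,|\, c) - \hb(\qv_{S'},\sv \,|\, c). \]
The map $(\uv,\nuv_{S'},c\gv) \mapsto (\uv,\qv_{S'},\sv)$ has unit Jacobian. By
(\ref{cheap}) and independence,
\[ \hb(\uv,\qv_{S'},\sv \,|\, c) \gtrsim nM \log P + \sum_{k \in S'} \hb(\nuv_k) + M v(c). \]
On the other hand, $\qv_k - \Hm_k \sv = \nuv_k - \Hm_k c\gv$ and $c \leq \sqrt{P}$,
so
\[ \hb(\qv_{S'},\sv \,|\, c) \leq nM \log (2\pi e P)
+ \sum_{k \in S'} \hb(\nuv_k - \Hm_k c\gv \,|\, c). \]
Adding the independent term $c\gv'$ and applying Lemma \ref{gap.lemma} gives
\[ \hb(\nuv_k - \Hm_k c\gv \,|\, c) \leq \hb(\nuv_k - \Hm_k c\gv + c\gv' \,|\, c)
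\lesssim \hb(\nuv_k + c\gv' \,|\, c) = \hb(\nuv_k) + \phi_k(c). \]
Together these prove the left inequality. They also show that $\hb(\uv|\qv_{S'})$
is finite, and hence so is the mutual information in (\ref{split}) below.

{\em Right inequality.} Split the state as $\Hc = (\Hc_0,\Hm_{S'})$, where
$\Hm_{S'} = (\Hm_k)_{k \in S'}$ and $\Hc_0$ consists of $V$ and all other links. No
transmitter in $T$ knows a link in $\Hm_{S'}$. Hence $\nuv_{S'}$ is independent of
$\Hm_{S'}$ given $\Hc_0$. By regularity and (\ref{sideinfo}),
\begin{equation} \label{unknown}
h(\Hm_{S'} \,|\, \nuv_{S'},\Hc_0) = h(\Hm_{S'} \,|\, \Hc_0)
\geq h(\Hm_{S'}) - n\beta(P) \gtrsim 0 .
\end{equation}
Given $(\Hc,\qv_{S'})$, the sequences $\uv$ and $\uv'$ are i.i.d. Therefore
\begin{align}
\hb(\uv|\qv_{S'}) &= \hb(\uv' \,|\, \qv_{S'},\uv) = \hb(\ev \,|\, \nuv_{S'},\uv)
\leq \hb(\ev \,|\, \nuv_{S'}) \nonumber \\
&= h(\ev \,|\, \nuv_{S'},\Hc_0) - I(\ev;\Hm_{S'} \,|\, \nuv_{S'},\Hc_0) \label{split} \\
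&\lesssim M v(b) + \sum_{k \in S'} h(\Hm_k \,|\, \ev,\nuv_k,\Hc_0). \nonumber
\end{align}
The last step uses (\ref{cheap}), (\ref{maxent}) and (\ref{moments}) for the first
term, and (\ref{unknown}) for the second. It remains to show that, for $k \in S'$,
\begin{equation} \label{goal}
h(\Hm_k \,|\, \ev,\nuv_k,\Hc_0) \lesssim - \phi_k(b).
\end{equation}

Given $\ev$, multiply $\Hm_k(t)$ on the right by a unitary matrix whose first column
is $\et(t)/\|\et(t)\|$. The other $M-1$ columns of the product have bounded second
moment, so they contribute at most $O(n)$ to the entropy. Put
$\mv = \nuv_k + \Hm_k \et$. Since $\|\et(t)\| \geq b(t)$,
\begin{equation} \label{step1}
h(\Hm_k \,|\, \ev,\nuv_k,\Hc_0) \lesssim h(\mv \,|\, \ev,\nuv_k,\Hc_0) - N v(b).
\end{equation}
Let $\sv = \nuv_k + b\gv$. The pair $(\sv,b)$ is a randomized function of
$(\ev,\nuv_k)$, so
\begin{equation} \label{step2}
h(\mv \,|\, \ev,\nuv_k,\Hc_0) \leq h(\mv \,|\, \sv,b,\Hc_0)
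= h(\mv \,|\, b,\Hc_0) + h(\sv \,|\, \mv,b,\Hc_0) - h(\sv \,|\, b,\Hc_0).
\end{equation}
We bound the three terms in turn.

For the first, let $\nuv_k' = \qv_k - \Hm_k \uv' = \nuv_k + \Hm_k \ev$. The triples
$(\Hc,\qv_{S'},\uv')$ and $(\Hc,\qv_{S'},\uv)$ have the same law, and hence so do
$(\Hc,\nuv_k')$ and $(\Hc,\nuv_k)$. Also $\mv - \nuv_k' = \Hm_k(\et - \ev)$ with
$\|\et(t) - \ev(t)\| \leq 2$. Lemma \ref{gap.lemma} with the constant profile $1$,
followed by Lemma \ref{phi.lemma}(i), gives
\[ h(\mv \,|\, b,\Hc_0) \leq h(\mv + \gv \,|\, \Hc_0) \lesssim h(\nuv_k' + \gv \,|\, \Hc_0)
= h(\nuv_k + \gv \,|\, \Hc_0) = \hb(\nuv_k + \gv) \lesssim \hb(\nuv_k). \]
For the second, (\ref{maxent}) and (\ref{moments}) give
\[ h(\sv \,|\, \mv,b,\Hc_0) \leq h(b\gv - \Hm_k \et \,|\, b) \lesssim N v(b). \]
For the third, $h(\sv \,|\, b,\Hc_0) \geq \hb(\sv \,|\, b) = \hb(\nuv_k) + \phi_k(b)$.

Thus the right side of (\ref{step2}) is $\lesssim N v(b) - \phi_k(b)$. With
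(\ref{step1}), this proves (\ref{goal}). \eop

\subsection{The error profile lies essentially below $a$}

Let $c = a \vee b$ and
\[ \delta = v(c) - v(a) = v(b) - v(a \wedge b) \geq 0 . \]
By Lemma \ref{phi.lemma}(iii), and by Lemma \ref{extremal.lemma} applied to the
profile $a \wedge b$,
\[ \sum_{k \in S'} \big[\phi_k(c) - \phi_k(a)\big]
\lesssim \sum_{k \in S'} \big[\phi_k(b) - \phi_k(a \wedge b)\big] \lesssim M \delta . \]
By Lemma \ref{phi.lemma}(ii), $\phi_i(c) - \phi_i(a) \lesssim N\delta$. The profile
$c$ is admissible in (\ref{potential}), and $a$ is optimal to within $1$. Hence
\[ \kappa\, \delta \leq 1 + \sum_{k \in S} \big[\phi_k(c) - \phi_k(a)\big]
\lesssim (M+N)\, \delta . \]
Since $\kappa > M+N$, we conclude that $\delta \lesssim 0$. Lemma
\ref{phi.lemma}(ii) now gives
\begin{equation} \label{c-to-a}
\phi(\nuv_i;c) \lesssim \phi(\nuv_i;a), \qquad \phi(\ov_i;c) \gtrsim \phi(\ov_i;a).
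\end{equation}

\subsection{Replacing the signal by its estimate}

We have
\begin{align}
\Ib(\ov_i;\ov_{S'})
&\stackrel{\rm (a)}{\gtrsim} \Ib(\ov_i;\xh)
\;\stackrel{\rm (b)}{\gtrsim}\; \Ib(\ov_i + c\gv;\xh \,|\, c) \nonumber \\
&\stackrel{\rm (c)}{\geq} \hb(\ov_i + c\gv \,|\, c) - \hb(\nuv_i + \Hm_i \ev + c\gv \,|\, c) \nonumber \\
&\stackrel{\rm (d)}{\gtrsim} \hb(\ov_i + c\gv \,|\, c) - \hb(\nuv_i + c\gv \,|\, c). \label{chain}
\end{align}
Step (a) holds because $\xh$ is a randomized function of $(\Hc,\ov_0,\ov_{S'})$,
and $\Ib(\ov_i;\ov_0|\ov_{S'}) \leq n$ by (\ref{weak}). Step (b) follows from
(\ref{cheap}) and data processing. In (c) we subtract $\Hm_i \xh$ and drop the
conditioning on $\xh$. Step (d) is Lemma \ref{gap.lemma}, which applies by
(\ref{moments}) because $c \geq b$.

Finally, $\nuv_i$ is independent of $(\xv,\nuv_{S'})$ given $\Hc$. Using
(\ref{chain}) and then (\ref{c-to-a}),
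\begin{align*}
\Ib(\xv;\ov_i \,|\, \ov_{S'}) &= \hb(\ov_i) - \hb(\nuv_i) - \Ib(\ov_i;\ov_{S'}) \\
&\lesssim \phi(\nuv_i;c) - \phi(\ov_i;c) \;\lesssim\; \phi(\nuv_i;a) - \phi(\ov_i;a).
\end{align*}
This proves (\ref{key}). \eop

\section{Proof of Theorem \ref{nonlocal.thm}} \label{proof_nonlocal}

Call a set $\Uc$ of users {\em clean} if no transmitter $l \in \Uc$ knows a link
$(k,j)$ for which $k,j,l$ are three distinct users in $\Uc$. We first show that
every clean set satisfies
\begin{equation} \label{clean}
n \sum_{j \in \Uc} R_j \lesssim 2\kappa\,(2 + \ln K)\, n \log P .
\end{equation}
This is immediate from (\ref{range}) if $|\Uc| \leq 1$. Otherwise let $K' = |\Uc|$,
$m = \lfloor K'/2 \rfloor$ and $r = K' - m$.

Order $\Uc$ uniformly at random. Let $\Ac$ be the set of the first $m$ users, and
let $j_1,\ldots,j_r$ be the remaining users in order. Fix $\ell$, and put
$j = j_\ell$, $T = \{j_1,\ldots,j_{\ell-1}\}$ and $S = \Ac \cup \{j\}$. Give
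receiver $j$ the inputs of all transmitters outside $T \cup \{j\}$. Fano's
inequality yields
\begin{equation} \label{own}
nR_j \lesssim \Ib(\xv_j;\ov_j) \leq \Ib(\xv_j;\ov_\Ac) + \Ib(\xv_j;\ov_j \,|\, \ov_\Ac).
\end{equation}
Because $\Uc$ is clean, no transmitter in $T$ knows a link $(k,j)$ with
$k \in \Ac$. By Corollary \ref{sum.cor}, the sum over $\ell$ of the first term in
(\ref{own}) is $\lesssim \kappa (1 + \ln K)\, n \log P$.

For the second term, apply Theorem \ref{key.thm} with $i = j$. Together with Lemma
\ref{phi.lemma}(i), it gives
\[ \Ib(\xv_j;\ov_j \,|\, \ov_\Ac) \lesssim \phi\big(\nuv_j^T; a(S,T)\big). \]
Given the pair $(S,T)$, the user $j$ is uniform on $S$. By
(\ref{potential-range}), the average of this term over the ordering is
$\lesssim \kappa\, n \log P/(m+1)$.

Now sum (\ref{own}) over $\ell$ and average over the ordering:
\[ \frac{r}{K'}\, n \sum_{j \in \Uc} R_j
\lesssim \kappa \Big(1 + \ln K + \frac{r}{m+1}\Big)\, n \log P . \]
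Since $K'/2 \leq r \leq m+1$, this proves (\ref{clean}).

If $L = 0$, the set of all users is clean. If $L \geq 1$, select each user
independently with probability $p = (3L)^{-1/2}$. Then delete every selected user
$l$ that knows a link $(k,j)$ with $k,j,l$ distinct and both $k$ and $j$ selected.
The remaining set $\Uc$ is clean. Each user knows at most $L$ links with $k,j,l$
distinct, so it belongs to $\Uc$ with probability at least
\[ p\,(1 - Lp^2) = \frac{2}{3\sqrt{3L}} \geq \frac{1}{3\sqrt{L}} . \]
Averaging (\ref{clean}) over $\Uc$ gives
$n \sum_j R_j \lesssim 6\kappa \sqrt{L}\,(2+\ln K)\, n \log P$. In both cases,
(\ref{nonlocal}) follows by letting $P \to \infty$ and then
$\kappa \downarrow M+N$. \eop

\section{Proof of Theorem \ref{general.thm}} \label{proof_general}

For $K \leq 3$ we have $d \leq KN \leq 2N\sqrt{K}$. For $K \geq 4$, let
$m = \lfloor \sqrt{K} \rfloor \leq K/2$. Order all $K$ users at random, and define
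$\Ac$, $j = j_\ell$, $T$ and $S$ as in Appendix \ref{proof_nonlocal}, with this
value of $m$. The bounds (\ref{range}), (\ref{weak}) and (\ref{own}) do not use the
Gaussianity or the regularity of the fading.

The first term in (\ref{own}) is at most
$\sum_{k \in \Ac} [\hb(\nuv_k^{T \cup \{j\}}) - \hb(\nuv_k^T)]$. This telescopes, so
its sum over $\ell$ is $\lesssim mN\, n \log P$.

For the second term, define $\uv$, $\ov_0$ and $\qv_k$ as in (\ref{test}). By
(\ref{weak}),
\begin{align*}
\Ib(\xv_j;\ov_j \,|\, \ov_\Ac) &\leq n + \Ib(\xv_j;\ov_j \,|\, \ov_\Ac,\ov_0)
= n + \hb(\qv_j \,|\, \qv_\Ac,\ov_0) - \hb(\nuv_j) \\
&\leq n + \hb(\qv_j \,|\, \qv_\Ac) - \hb(\nuv_j)
= n + \Ib(\uv;\qv_j \,|\, \qv_\Ac).
\end{align*}
Under local CSIT, the conditional law of $\nuv_S^T$ depends only on the links that
leave $T$. The last mutual information is therefore unchanged if we replace the
links $\Hm_{kj}$, $k \in S$, by fresh independent links $\Hm_{k0}$ with the same
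law, which we append to $\Hc$. After this replacement,
$\qv_k = \Hm_{k0}\uv + \nuv_k^T$ depends on $(S,T)$ but not on which element of $S$
is $j$.

The $\qv_k$ are independent given $\uv$ and the state. By the chain rule,
\[ \sum_{j \in S} \Ib(\uv;\qv_j \,|\, \qv_{S \setminus \{j\}}) \leq \Ib(\uv;\qv_S)
\leq \sum_{t=1}^n \EE \log \det \Big( \Id_M + P \sum_{k \in S} \Hm_{k0}(t)^{\sf H} \Hm_{k0}(t) \Big)
\lesssim M n \log P , \]
where the second inequality follows by removing the interference. Given $(S,T)$,
the user $j$ is uniform on $S$. Hence the second term in (\ref{own}) averages to
$\lesssim M n \log P/(m+1)$.

Summing over the $K - m$ values of $\ell$ and averaging over the ordering, we obtain
\[ d \leq \frac{K}{K-m}\, mN + \frac{KM}{m+1} \leq (2N + M)\sqrt{K}. \]
\eop

\end{document}
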